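\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Dc}{\overline{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathsf{id}}
\DeclareMathOperator{\area}{area}

\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\title[Boundary limits of semigroups via length and area]
{Boundary limits of one-parameter semigroups via length and area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gumenyuk proved that a one-parameter semigroup in the unit disk, restricted to
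a bounded time interval, is equicontinuous at each of its boundary fixed
points, and that for a hyperbolic semigroup no restriction on time is needed at
the Denjoy\,--\,Wolff point. We give a short proof of this theorem, including
the existence of the angular limits that enter its statement. The proof
combines the length--area inequality with the fact that a trajectory can leave
a half-neighbourhood of a boundary point only through the circular arc that
bounds it. It uses no K\oe nigs function, infinitesimal generator or prime
ends.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\D:=\{z\in\C:|z|<1\}$ and $\T:=\partial\D$. A \emph{one-parameter
semigroup} is a family $(\phi_t)_{t\ge0}$ of holomorphic self-maps of~$\D$ such
that
\begin{enumerate}
\item[(i)] $\phi_0=\id_\D$;
\item[(ii)] $\phi_{t+s}=\phi_t\circ\phi_s$ for all $s,t\ge0$;
\item[(iii)] $t\mapsto\phi_t$ is continuous for the topology of locally uniform
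convergence.
\end{enumerate}
The curve $t\mapsto\phi_t(z)$ is the \emph{trajectory} of~$z$. Such semigroups
occur in iteration theory, in the study of composition operators and in Loewner
theory; see~\cite{Abate,BCD}. Near~$\T$ their elements behave much better than
general univalent self-maps of the disk. This note gives an elementary reason
for that.

\subsection{Preliminaries}
Every element of a one-parameter semigroup is univalent
\cite[Proposition~(1.4.6)]{Abate}. Apart from this fact and the definitions
below, we need only two textbook results about a single bounded function.

\begin{result}[{see \cite[Chapter~2]{CL}}]\label{R_bounded}
Let $f$ be bounded and holomorphic in~$\D$.
\begin{itemize}
\item[(a)] {\rm(Fatou; F. and M. Riesz.)} The radial limit of $f$ exists almost
everywhere on~$\T$. If it equals a constant~$c$ almost everywhere on some
non-degenerate arc, then $f\equiv c$.
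\item[(b)] {\rm(Lindel\"of.)} If $f$ has a radial limit at $\sigma\in\T$, then
it has an angular limit at~$\sigma$.
\end{itemize}
\end{result}

\begin{definition}
A point $\sigma\in\T$ is a \emph{boundary fixed point} of a holomorphic map
$f:\D\to\D$ if $\angle\lim_{z\to\sigma}f(z)=\sigma$. The \emph{angular
derivative} at such a point is
$f'(\sigma):=\angle\lim_{z\to\sigma}(f(z)-\sigma)/(z-\sigma)$. A boundary fixed
point of a semigroup is a common boundary fixed point of its elements.
\end{definition}

\begin{result}[{Julia's Lemma, see \cite[Proposition~4.13]{Pom}}]\label{R_Julia}
Let $\tau$ be a boundary fixed point of a holomorphic map $f:\D\to\D$, with
finite angular derivative~$\alpha$. Then $\alpha>0$ and
$$
\frac{|\tau-f(z)|^2}{1-|f(z)|^2}\le\alpha\,\frac{|\tau-z|^2}{1-|z|^2},
\qquad z\in\D.
$$
\end{result}

\begin{definition}
A semigroup $(\phi_t)$ is of \emph{hyperbolic type} if it has a boundary fixed
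point $\tau$ with $\phi_{t_0}'(\tau)<1$ for some $t_0>0$. This point is then
the \emph{Denjoy\,--\,Wolff point} of the semigroup.\footnote{In the arXiv text
of~\cite{Gum} the inequality is misprinted as $\phi_t'(\tau)>1$, which cannot
hold at a Denjoy\,--\,Wolff point.}
\end{definition}

\subsection{Main results}
Contreras, D\'\i az-Madrigal and Pommerenke~\cite{CDP} showed that the maps
$\phi_t$ have angular limits everywhere on~$\T$ if the Denjoy\,--\,Wolff point
lies on~$\T$, and unrestricted limits at the boundary fixed points if it lies
in~$\D$. Gumenyuk~\cite[Theorems~3.1 and~4.1]{Gum} removed both restrictions
and made the limits locally uniform in~$t$. For hyperbolic semigroups he
obtained uniformity over all $t\ge0$ at the Denjoy\,--\,Wolff point. We reprove
these results as Theorems~\ref{T_angular} and~\ref{T_main}. The latter is the
main theorem of~\cite{Gum}.

The proof in~\cite{Gum} first lifts semigroups with an interior fixed point to
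a half-plane. It then finds the angular limits of the K\oe nigs function from
an integral representation, and analyses the prime ends of the image of that
function. The Denjoy\,--\,Wolff point requires a separate construction of
null-chains, in several cases. The subject is also treated
in~\cite[Chapter~11]{BCD}. All earlier proofs known to us pass through the
K\oe nigs function.

We stay in the disk and use one argument for all semigroups and all
points~$\sigma\in\T$. By the length--area inequality, there are small circular
arcs around~$\sigma$ whose images under all $\phi_t$, $0\le t\le T$, are small.
A trajectory that starts between such an arc and~$\sigma$ remains
near~$\sigma$ until it hits the arc, and afterwards it travels with the arc. So
\emph{up to a delay, it follows the trajectory of a point on the radius
to~$\sigma$} (Proposition~\ref{P_delay}). This gives both the angular limits
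and the equicontinuity at fixed points. In the hyperbolic case the same
inequality gives arcs that are carried back inside after a fixed time
(Lemma~\ref{L_return}), and this reduces unbounded time to bounded time.

Our use of length and area is the classical one from Wolff's lemma,
see~\cite[\S2.2]{Pom}. Trapping trajectories behind cross-cuts already appears
in~\cite{Gum}, where the cross-cuts are drawn in the image of the K\oe nigs
function. We also need the fact that $\phi_t\to\id_\D$ uniformly in~$\D$ as
$t\to0$. This is \cite[Proposition~3.2]{Gum}. It was also proved by Anderson,
Jovovic and Smith~\cite{AJS}, and the sharp rate $O(\sqrt t)$ was found by
Contreras, G\'omez-Cabello and Rodr\'\i guez-Piazza~\cite{CGR}.
Section~\ref{S_time} contains a direct proof. As in~\cite{Gum,AJS}, the point
is that fast trajectories would be Koebe arcs. We replace the K\oe nigs
function by a time average, the usual smoothing device for operator semigroups.
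The average is bounded, so the classical deduction of Koebe's lemma from
Theorem~\ref{R_bounded}(a) applies to it.

\section{Uniform continuity in the parameter}\label{S_time}

\begin{proposition}\label{P_time}
Let $(\phi_t)$ be a one-parameter semigroup. For every $\eps>0$ there is
$\delta>0$ such that $|\phi_t(z)-\phi_s(z)|\le\eps$ whenever $z\in\D$,
$s,t\ge0$ and $|t-s|\le\delta$.
\end{proposition}

\begin{proof}
By the semigroup law, it suffices to show that $\phi_t\to\id_\D$ uniformly
in~$\D$ as $t\to0$. Put $A(z):=\int_0^b\phi_s(z)\,ds$. Since $A/b\to\id_\D$ as
$b\to0$, we can fix $b>0$ so that the bounded holomorphic function $A$ is not
constant. For $z\in\D$ and $t\ge0$,
\begin{equation}\label{E_A}
|A(\phi_t(z))-A(z)|
=\Big|\int_b^{b+t}\phi_s(z)\,ds-\int_0^t\phi_s(z)\,ds\Big|\le2t.
\end{equation}

Suppose that $|\phi_{t_n}(z_n)-z_n|\ge2d>0$ for some $z_n\in\D$ and $t_n\to0$.
Let $L_n$ be the trajectory of $z_n$, stopped when it first reaches distance
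$d$ from~$z_n$. Every point of $L_n$ is carried to $\phi_{t_n}(z_n)$, and hence
moved by at least~$d$, by some $\phi_s$ with $s\le t_n$. As $\phi_s\to\id_\D$
locally uniformly when $s\to0$, it follows that $\min_{w\in L_n}|w|\to1$. So
for large $n$ the radial projection of $L_n$ to~$\T$ contains an arc of
length~$d/2$. After passing to a subsequence, all these projections contain
one non-degenerate arc~$I$, and $A(z_n)$ tends to some~$c\in\C$.

For $\zeta\in I$ choose $w_n\in L_n\cap[0,\zeta)$. Then $w_n\to\zeta$, and
$A(w_n)\to c$ by~\eqref{E_A}. Thus the radial limit of $A$ equals $c$ wherever
it exists on~$I$. Theorem~\ref{R_bounded}(a) gives $A\equiv c$, a
contradiction.
\end{proof}

\section{Delayed trajectories and angular limits}\label{S_angular}

\subsection{Statement of results}
Given $\sigma\in\T$, we write for $0<r<1$
$$
D_r:=\{z\in\D:|z-\sigma|<r\},\quad
C_r:=\{z\in\D:|z-\sigma|=r\},\quad x_r:=(1-r)\sigma.
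$$
The set $C_r$ is a circular arc through $x_r$ of length at most $\pi r$, and
$\area D_r\le\pi r^2/2$. We denote length by $\ell$ and put
$u^+:=\max\{u,0\}$.

\begin{theorem}\label{T_angular}
Let $(\phi_t)$ be a one-parameter semigroup and $\sigma\in\T$. Then the limit
$\phi_t(\sigma):=\angle\lim_{z\to\sigma}\phi_t(z)$ exists for all $t\ge0$.
Within any Stolz angle at~$\sigma$, it is attained uniformly for $t$ in bounded
intervals.
\end{theorem}

Both this theorem and the Main Theorem rest on the following statement.

\begin{proposition}\label{P_delay}
Let $(\phi_t)$ be a one-parameter semigroup, $\sigma\in\T$ and $T,\eps>0$. If
$\rho>0$ is small enough, then for every $z\in D_\rho$ there is $a\in[0,T]$
such that
\begin{equation}\label{E_delay}
\big|\phi_t(z)-\phi_{(t-a)^+}(x_\rho)\big|\le\eps
\qquad\text{for all $t\in[0,T]$.}
\end{equation}
\end{proposition}

\subsection{Length and area. Proofs of Proposition~\ref{P_delay} and
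Theorem~\ref{T_angular}}

\begin{lemma}\label{L_area}
If $f$ is univalent in~$\D$ and $E\subset\C$ is open, then
$$
\int_0^1\ell\big(E\cap f(C_r)\big)^2\,\frac{dr}r\le\pi\area E.
$$
\end{lemma}

\begin{proof}
By the Cauchy\,--\,Schwarz inequality,
$$
\ell\big(E\cap f(C_r)\big)^2\le\pi r\int_{C_r\cap f^{-1}(E)}|f'(z)|^2\,|dz|.
$$
Divide by $r$ and integrate. By univalence, the integral of $|f'|^2$ over
$f^{-1}(E)$ is at most $\area E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P_delay}]
\emph{Step 1. For all small $\rho$ there is $r\in[\rho,2\rho]$ such that}
\begin{equation}\label{E_arc}
|\phi_t(\zeta)-\phi_t(x_\rho)|\le\eps
\qquad\text{for all $\zeta\in C_r$ and $t\in[0,T]$.}
\end{equation}
By Proposition~\ref{P_time}, there is a finite set $F\subset[0,T]$ such that
each $\phi_t$, $t\in[0,T]$, is uniformly within $\eps/3$ of some $\phi_s$,
$s\in F$. For $\rho<1/3$ put
$$
m=m(\rho):=\sum_{s\in F}\area\phi_s(D_{3\rho}).
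$$
Each $|\phi_s'|^2$ is integrable over~$\D$, so $m\to0$ as $\rho\to0$.

Apply Lemma~\ref{L_area} with $f=\phi_s$ and $E=\phi_s(D_{3\rho})$, and sum
over $s\in F$. This yields $r\in[\rho,2\rho]$ with
$\sum_{s\in F}\ell(\phi_s(C_r))^2\le\pi m/\log2$. Next, if $w$ lies on the
segment $[x_r,x_\rho]$, then the disk of radius $\rho$ about $w$ lies in
$D_{3\rho}$, and the mean value inequality gives
$\pi\rho^2|\phi_s'(w)|^2\le m$ for $s\in F$. Going from $\zeta$ to $x_r$
along~$C_r$ and then to $x_\rho$ along the segment, we get
$$
|\phi_s(\zeta)-\phi_s(x_\rho)|\le\sqrt{\pi m/\log2}+\sqrt{m/\pi},
\qquad\zeta\in C_r,\ s\in F.
$$
For small $\rho$ the right-hand side is at most $\eps/3$, and \eqref{E_arc}
follows from the choice of~$F$.

\smallskip
\emph{Step 2. The delay is the exit time.}
Assume also that $3\rho\le\eps$, and let $z\in D_\rho$. Let $a$ be the first
time in $[0,T]$ at which the trajectory of $z$ meets~$C_r$, and put $a:=T$ if
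there is none. For $t\le a$ we have $|\phi_t(z)-\sigma|\le r$, so
$|\phi_t(z)-x_\rho|\le3\rho\le\eps$, which is~\eqref{E_delay}. For $a<t\le T$
we have $\phi_t(z)=\phi_{t-a}(\zeta)$ with $\zeta:=\phi_a(z)\in C_r$, and
\eqref{E_delay} follows from~\eqref{E_arc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_angular}]
Fix $T>0$. We claim that the curves $\gamma_\rho(t):=\phi_t(x_\rho)$ converge
uniformly on $[0,T]$ as $\rho\to0$. They are equicontinuous by
Proposition~\ref{P_time}. By the Arzel\`a\,--\,Ascoli Theorem, it is therefore
enough to show that any two uniform limits $\gamma=\lim\gamma_{\rho_n}$ and
$\eta=\lim\gamma_{\rho_n'}$, where $\rho_n,\rho_n'\to0$, coincide.

After thinning out the second sequence, $x_{\rho_n'}\in D_{\rho_n}$.
Proposition~\ref{P_delay} then gives $a_n\in[0,T]$ such that
$\gamma_{\rho_n'}(t)-\gamma_{\rho_n}((t-a_n)^+)\to0$ uniformly on $[0,T]$. If
$a$ is a limit point of $(a_n)$, then
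$$
\eta(t)=\gamma\big((t-a)^+\big),\qquad t\in[0,T].
$$
By symmetry, $\gamma(t)=\eta((t-a')^+)$ for some $a'\in[0,T]$. If $a=0$, then
$\eta=\gamma$. If $a>0$, iterating the identity
$\gamma(t)=\gamma((t-a-a')^+)$ shows that $\gamma$ is constant, and again
$\eta=\gamma$. This proves the claim.

So each $\phi_t$ has a radial limit at~$\sigma$, which is an angular limit by
Theorem~\ref{R_bounded}(b). Since the functions $t\mapsto\phi_t(z)$ are
equicontinuous, their pointwise convergence as $z\to\sigma$ in a Stolz angle is
uniform on~$[0,T]$.
\end{proof}

\section{Unrestricted limits at boundary fixed points}

\subsection{Main Theorem}
From now on each $\phi_t$ is extended to a self-map of $\Dc$ by its angular
limits.

\begin{theorem}[{Gumenyuk \cite[Theorem~4.1]{Gum}}]\label{T_main}
Let $(\phi_t)$ be a one-parameter semigroup.
\begin{itemize}
\item[(A)] For every $T>0$, the family $(\phi_t:\Dc\to\Dc)_{t\in[0,T]}$ is
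equicontinuous at each boundary fixed point of~$(\phi_t)$.
\item[(B)] If $(\phi_t)$ is of hyperbolic type, then the whole family
$(\phi_t:\Dc\to\Dc)_{t\ge0}$ is equicontinuous at the Denjoy\,--\,Wolff
point~$\tau$.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{SS_proof}. Part (B) needs one more lemma.

\subsection{Returning arcs of a hyperbolic semigroup}

\begin{lemma}\label{L_return}
Let $(\phi_t)$ be of hyperbolic type, and define $D_r$, $C_r$, $x_r$ with
$\sigma:=\tau$. Then there is $T>0$ such that $\phi_T(C_r)\subset D_r$ for a
sequence of radii $r$ tending to~$0$.
\end{lemma}

\begin{proof}
Let $\alpha:=\phi_{t_0}'(\tau)<1$ and $K:=e^{20}$. Choose $n\in\mathbb N$ with
$4K\alpha^n<1$ and put $T:=nt_0$. Let $0<\rho<1/K$. We use the inequality
$1-|w|^2\le2|\tau-w|$, $w\in\D$, and apply Theorem~\ref{R_Julia} to
$\phi_{t_0}$ $n$ times. For $r\in[\rho,K\rho]$ this gives
$$
|\tau-\phi_T(x_r)|\le2\,\frac{|\tau-\phi_T(x_r)|^2}{1-|\phi_T(x_r)|^2}
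\le2\alpha^n\frac{r}{2-r}\le2\alpha^nK\rho<\frac\rho2.
$$
Thus each of the curves $\phi_T(C_r)$, $r\in[\rho,K\rho]$, meets $D_{\rho/2}$.
Suppose that none of them is contained in~$D_\rho$. Then each has length at
least $\rho/2$ inside~$D_\rho$, and Lemma~\ref{L_area} with $E=D_\rho$ gives
$$
5\rho^2=\frac{\rho^2}4\log K\le\pi\area D_\rho\le\frac{\pi^2}2\rho^2.
$$
This is false, since $\pi^2<10$. Hence $\phi_T(C_r)\subset D_\rho\subset D_r$
for some $r\in[\rho,K\rho]$. Now let $\rho\to0$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{SS_proof}
Fix $\eps>0$.

\smallskip
(A) Let $\sigma$ be a boundary fixed point and $T>0$. By
Theorem~\ref{T_angular}, for small $\rho$ we have
$|\phi_s(x_\rho)-\sigma|\le\eps$ for all $s\in[0,T]$. Together with
Proposition~\ref{P_delay}, this gives $\rho\in(0,\eps)$ such that
\begin{equation}\label{E_final}
|\phi_t(z)-\sigma|\le2\eps\qquad\text{for all $z\in D_\rho$ and $t\in[0,T]$.}
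\end{equation}
Taking radial limits extends this bound to the points $z\in\T$ with
$|z-\sigma|<\rho$. As $\phi_t(\sigma)=\sigma$, this proves~(A).

\smallskip
(B) Let $\sigma:=\tau$. Take $T$ from Lemma~\ref{L_return}, then
$\rho\in(0,\eps)$ as in~\eqref{E_final}, and then $r<\rho$ with
$\phi_T(C_r)\subset D_r$. We claim that $|\phi_t(z)-\tau|\le2\eps$ for all
$z\in D_r$ and all $t\ge0$.

This is clear if $\phi_t(z)\in D_r$. Otherwise, let $s$ be the last time in
$[0,t]$ at which the trajectory of $z$ meets~$C_r$, and put $\zeta:=\phi_s(z)$.
The trajectory stays outside $D_r$ during $[s,t]$, whereas
$\phi_{s+T}(z)=\phi_T(\zeta)\in D_r$. Hence $t-s<T$. Since $\zeta\in D_\rho$,
the bound~\eqref{E_final} applies to $\phi_{t-s}(\zeta)=\phi_t(z)$ and proves
the claim. Taking radial limits extends it to the points $z\in\T$ with
$|z-\tau|<r$, and (B) follows.\qed

\begin{remark}
At an arbitrary $\sigma\in\T$, Proposition~\ref{P_delay} and
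Theorem~\ref{T_angular} show that every limit value of $\phi_t(z)$ as
$\D\ni z\to\sigma$ lies on the curve $\{\phi_s(\sigma):0\le s\le t\}$. At a
boundary fixed point this curve is a single point.
\end{remark}

\section{Two examples}

\begin{example}
Hyperbolicity cannot be dropped from Theorem~\ref{T_main}(B). If $(\phi_t)$
consists of parabolic automorphisms with fixed point~$\tau$, then
$z_n:=\phi_n^{-1}(0)\to\tau$, while $\phi_n(z_n)=0$.
\end{example}

\begin{example}
The delay cannot be dropped from Proposition~\ref{P_delay}. If one could always
take $a=0$, then every $\phi_t$ would have an unrestricted limit at every point
of~$\T$. This fails at a contact point of the semigroup constructed
in~\cite[Example~3]{Gum}.
\end{example}

\end{document}
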